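# Maximal Tensor Rank Up to a Linear Additive Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest rank that a tensor of a given format can have. Counting parameters shows that some $a\times b\times c$ tensor has rank at least $abc/(a+b+c-2)$. For $n\times n\times n$ tensors, Buczyński and Michałek recently proved that the maximal rank exceeds this count by $O(n^{3/2})$.

Our main result is that the excess is at most linear in every three-way format. Over $\mathbb R$ and over every algebraically closed field, every $a\times b\times c$ tensor has rank at most
$$\frac{abc}{a+b+c}+30\max\{a,b,c\}.$$
A bound valid for all formats cannot have a sublinear additive term. The proof uses *cyclic partitions*, which Esmer, Kulik, Marx, Schepper and Węgrzycki introduced to compute convolutions.

We also obtain a linear excess for cubical tensors of every fixed order $d\ge 3$. Their maximal rank is $n^d/(d(n-1)+1)+O_d(n)$.

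## 1 Introduction

Tensor rank measures the number of multiplications in a bilinear algorithm and the number of components needed to fit a multiway array. The *rank* $R(T)$ of $T\in\mathbb F^{n_1}\otimes\dots\otimes\mathbb F^{n_d}$ is the least number of tensors $\mathbf v_1\otimes\dots\otimes \mathbf v_d$ whose sum is $T$. Over an algebraically closed field, almost all tensors of a given format have the same rank, called the *generic rank*. Unlike matrices, special tensors can have larger rank than generic ones. A guarantee for all inputs therefore needs a separate argument.

> **Goal:** Determine the maximal rank $R_{\max}(n_1,\dots,n_d)$ of a tensor of a given format.

Throughout the paper, $\mathbb F$ is $\mathbb R$ or an algebraically closed field. The tensor space has dimension $N=\prod n_i$, and a rank-one tensor has $D=1+\sum(n_i-1)$ parameters. Hence the generic rank and the maximal rank are both at least $N/D$. For complex $n\times n\times n$ tensors with $n\neq3$, the generic rank is exactly $\lceil N/D\rceil=n^2/3+2n/9+O(1)$ [13].

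For more than forty years, the best upper bound on $R_{\max}(n,n,n)$ was the bound $n(n+1)/2$ of Atkinson, Lloyd and Stephens [3, 4]. Buczyński and Michałek [9] recently found the correct leading term by proving $R_{\max}(n,n,n)=n^2/3+O(n^{3/2})$. In the other direction, $n\times n\times2$ tensors show that the excess over $N/D$ can be linear in $n$ [12].

> **Question 1:** Is the excess of the maximal rank over $N/D$ at most linear in the dimensions?

### 1.1 Our Results

We answer Question 1 affirmatively for all three-way formats.

**Theorem 1.1 (Three-Way Tensors).** For all $a\ge b\ge c\ge1$,
$$R_{\max}(a,b,c)\le\frac{abc}{a+b+c}+30a .$$

Thus the largest gap between maximal and generic rank, over three-way formats with dimensions at most $n$, is $\Theta(n)$. Theorem 1.1 also gives $R_{\max}(n,n,n)=n^2/3+\Theta(n)$. We have not optimized the constant.

**Our Technique: Twisted Cyclic Partitions.** Suppose that first-order perturbations of $r$ rank-one tensors can move their sum $S$ in every direction. Then every tensor has rank at most $r+R(S)$. We therefore need about $N/D$ rank-one tensors whose tangent spaces hardly overlap and whose sum has linear rank.

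Esmer et al. [10] cut the table of a function into rectangles on which it is addition modulo some $k$. Such a rectangle may have $k^2$ cells, but it costs only $k$. We exploit the same gap. Every cell of a table contributes a rank-one tensor together with its tangent space, while the rank of the sum is controlled by the cost of the partition.

If the cells in a row share a factor, their tangent spaces overlap too much. We *twist* the factors by a scalar that depends on the value written in the cell. This multiplies the rank bound by six. In return, when we examine one pair of slices, we can move the cells of one value independently of all other cells. It remains to fill an L-shaped table with nearly equal numbers of each value, and four cyclic rectangles suffice for this.

**Tensors of Higher Order.** Our second result answers Question 1 for cubical formats of every fixed order.

**Theorem 1.2 (Higher Order).** For every $d\ge3$ there is a constant $C_d$ such that the maximal rank in $(\mathbb F^n)^{\otimes d}$ is at most
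$$\frac{n^d}{d(n-1)+1}+C_d\,n .$$

For example, $R_{\max}(n,n,n,n)=n^3/4+3n^2/16+O(n)$. The proof for $d\ge4$ keeps the twisting, but it indexes the rank-one tensors by tuples of coordinate blocks instead of the cells of a cyclic table.

### 1.2 Related Work

Howell [11] proved $R_{\max}(n,n,n)\le\lceil3n^2/4\rceil$ over every field. The bounds of [3, 4] perturb the slices and decompose them in pairs, and Sumi, Miyazaki and Sakata [15] extended them to $\mathbb R$. We also work with pairs of slices. Blekherman and Teitler [5] showed that in every format the maximal rank is at most twice the generic rank.

The closest work is [9], which uses regular decompositions of zero and also finds the leading term when the three dimensions grow in fixed proportions. Lemma 2.1 below is a form of that principle, and we claim no novelty for it. Our contribution is the construction of the configurations to which it is applied.

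Section 5 borrows three tools from the study of generic rank. Specializing one factor to a coordinate vector follows Abo, Ottaviani and Peterson [1]. Placing points on coordinate subspaces, in numbers given by finite differences, follows Brambilla and Ottaviani [7]. Lemma 5.1 is the stationarity argument of Ådlandsvik [2], in the invariant form of Blomenhofer and Casarotti [6].

Brand et al. [8] recast the convolutions of [10] in terms of tensor rank. Their improved bounds concern Kronecker powers rather than a single tensor.

### 1.3 Organization

Section 2 gives the definitions and derives Theorem 1.1 from two lemmas. Section 3 turns a cyclic partition into a rank bound, and Section 4 constructs the partition. Section 5 proves Theorem 1.2, and Section 6 lists open problems. The appendix proves three known lemmas in the form we need.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and denote standard basis vectors by $\mathbf e_i$. A property holds *generically* if it holds outside the zero set of a nonzero polynomial. We use two facts repeatedly.

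- If a list of vectors depends polynomially on parameters and has rank at least $r$ for one choice of them, then it has rank at least $r$ generically.
- Finitely many generic properties can be satisfied together, since $\mathbb F$ is infinite.

A *term* of order $d$ is a tuple $(\mathbf v_1,\dots,\mathbf v_d)\in V_1\times\dots\times V_d$, whose entries are its *factors*. Its *value* is $\mathbf v_1\otimes\dots\otimes\mathbf v_d$, and its *tangent space* is
$$\sum_{l=1}^d \mathbf v_1\otimes\dots\otimes \mathbf v_{l-1}\otimes V_l\otimes \mathbf v_{l+1}\otimes\dots\otimes\mathbf v_d .$$
Factors may be zero. Multiplying a factor by a nonzero scalar does not change the tangent space. A *frame* is a list of terms whose tangent spaces together span $V_1\otimes\dots\otimes V_d$. The *sum* of a list of terms is the sum of their values.

**Lemma 2.1.** If there is a frame with $r$ terms and sum $S$, then every tensor of the same format has rank at most $r+R(S)$.

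**Lemma 2.2.** Let $X_i,Y_i,Z_i$ be vectors indexed by $i\in\mathbb Z_k$. Then $\sum_{i,j\in\mathbb Z_k}X_{i+j}\otimes Y_i\otimes Z_j$ has rank at most $2k-1$.

Both lemmas are proved in Appendix A. The next definition is that of [10], with an added injectivity requirement.

**Definition 2.3 (Proper Cyclic Partition).** Let $\Omega$ be a finite set of pairs, called *cells*, and let $f\colon\Omega\to[m]$ be a coloring. A *proper cyclic minor* is a triple $(A,B,k)$ with $A\times B\subseteq\Omega$ for which there are injections $\sigma_A\colon A\to\mathbb Z_k$, $\sigma_B\colon B\to\mathbb Z_k$ and $\sigma_C\colon\mathbb Z_k\to[m]$ satisfying
$$f(y,z)=\sigma_C(\sigma_A(y)+\sigma_B(z))\qquad\text{for all }(y,z)\in A\times B.$$
A *proper cyclic partition* is a family $\mathcal P=\{(A_i,B_i,k_i)\}$ of such minors whose rectangles partition $\Omega$. Its cost is $\operatorname{cost}(\mathcal P)=\sum_i k_i$.

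Inside a proper minor, each color occurs at most once in every row and at most once in every column.

For $0\le 2h\le\min\{b,c\}$, we use the L-shaped table
$$\Omega(b,c,h)=\big([b-h]\times[c-h]\big)\setminus\big([h]\times[h]\big).$$
It has $bc-h(b+c)$ cells. Theorem 1.1 rests on two lemmas, proved in Sections 3 and 4.

**Lemma 2.4 (Rank Bound from a Partition).** Suppose that $f\colon\Omega(b,c,h)\to[m]$ has a proper cyclic partition $\mathcal P$, and that every color occupies at least $2h$ and at most $L$ cells. Then
$$R_{\max}(2m,b,c)\le|\Omega(b,c,h)|+L+12\operatorname{cost}(\mathcal P).$$

**Lemma 2.5 (Balanced Partition).** Let $m\ge18$, $c\le b\le2m$ and $bc\ge4m$. Put $\Sigma=2m+b+c$ and $h=\lfloor(bc-4m)/\Sigma\rfloor$. Then $2h\le c$. Moreover, some coloring $f\colon\Omega(b,c,h)\to[m]$ gives every color between $2h$ and $2h+14$ cells and has a proper cyclic partition of cost at most $4m$.

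*Proof of Theorem 1.1.* Let $m=\lceil a/2\rceil$. Trivially,
$$R_{\max}(a,b,c)\le bc\le\frac{abc}{a+b+c}+\frac23\,bc .$$
This suffices if $a\le34$ or $bc<4m$. Otherwise Lemma 2.5 applies. From $h>(bc-4m)/\Sigma-1$ and $b,c\le2m$ we get
$$|\Omega(b,c,h)|\le\frac{2mbc}{\Sigma}+\frac{4m(b+c)}\Sigma+(b+c)\le\frac{2mbc}\Sigma+\frac{20m}3 .$$
Also $2h\le2bc/\Sigma\le4m/3$. Padding with a zero slice does not change the rank, so Lemma 2.4 yields
$$R_{\max}(a,b,c)\le\frac{2mbc}\Sigma+56m+14\le\frac{abc}{a+b+c}+\frac a3+28a+42 .$$
Since $a\ge35$, the last three summands total at most $30a$. ∎

## 3 Rank Bounds from Cyclic Partitions

This section proves Lemma 2.4. Fix $f$, $L$ and $\mathcal P=\{(A_i,B_i,k_i)\}$ as in its statement, and write $\Omega=\Omega(b,c,h)$.

Identify $\mathbb F^{2m}$ with $\mathbb F^m\otimes\mathbb F^2$. The tensor space is the direct sum of the *slabs* $(\mathbf e_\alpha\otimes\mathbb F^2)\otimes\mathbb F^b\otimes\mathbb F^c$, one for each color $\alpha\in[m]$. Define
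$$\mathbf w_y=\mathbf e_y+\mathbf e_{y+h}\quad(y\le h),\qquad \mathbf w_y=\mathbf e_{y+h}\quad(y>h).$$
We read $\mathbf w_y$ in $\mathbb F^b$ or in $\mathbb F^c$ according to its position in a product.

**Definition 3.1 (Twisted List).** The list has the following parameters:

- a scalar $\theta_\alpha$ for every color $\alpha$;
- a scalar $\lambda_{i,y}$ and a vector $\mathbf u_{i,y}\in\mathbb F^b$ for every minor $i$ and every $y\in A_i$;
- a vector $\mathbf v_{i,z}\in\mathbb F^c$ for every minor $i$ and every $z\in B_i$.

A cell $(y,z)\in A_i\times B_i$ of color $\alpha$ contributes the term
$$\big(\,\mathbf e_\alpha\otimes(1,\lambda_{i,y}),\ \ \mathbf w_y+\theta_\alpha\mathbf u_{i,y},\ \ \mathbf w_z+\theta_\alpha\mathbf v_{i,z}\,\big).$$
The list also contains $L$ *spare* terms. Their first factors are zero, and their other factors are further parameters.

**Lemma 3.2.** For every choice of parameters, the sum of the twisted list has rank at most $12\operatorname{cost}(\mathcal P)$.

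**Lemma 3.3.** For generic parameters, the twisted list is a frame.

*Proof of Lemma 2.4.* The list has $|\Omega|+L$ terms. Combine Lemmas 2.1, 3.2 and 3.3. ∎

### 3.1 Properties of the Twisted List

*Proof of Lemma 3.2.* Fix a minor $i$. The product $(\mathbf w_y+\theta\mathbf u_{i,y})\otimes(\mathbf w_z+\theta\mathbf v_{i,z})$ has degree at most two in $\theta$. Choose distinct scalars $\eta_1,\eta_2,\eta_3$, with Lagrange polynomials $\ell_1,\ell_2,\ell_3$. The term of a cell $(y,z)$ of color $\alpha$ then has value
$$\sum_{p=1}^2\sum_{s=1}^3\big(\ell_s(\theta_\alpha)\,\mathbf e_\alpha\otimes\mathbf e_p\big)\otimes\big(\lambda_{i,y}^{\,p-1}(\mathbf w_y+\eta_s\mathbf u_{i,y})\big)\otimes\big(\mathbf w_z+\eta_s\mathbf v_{i,z}\big).$$
For fixed $(p,s)$, the three factors depend only on $\alpha=\sigma_C(\sigma_A(y)+\sigma_B(z))$, on $y$, and on $z$, respectively. Their sum over $A_i\times B_i$ therefore has the form in Lemma 2.2, with zero vectors at unused residues. Hence the minor contributes rank at most $6(2k_i-1)$. The spare terms have value zero. ∎

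For Lemma 3.3 we first describe a spanning set of a single slab.

**Lemma 3.4.** Let $\mathbf a_1,\dots,\mathbf a_{2h}\in\mathbb F^2$ be pairwise linearly independent. Let $Z$ be the sum of the tangent spaces of the terms $(\mathbf a_j,\mathbf e_j,\mathbf e_j)$ for $j\in[2h]$ and of the spaces $\mathbb F^2\otimes\mathbf w_y\otimes\mathbf w_z$ for $(y,z)\in\Omega$. Then $Z=\mathbb F^2\otimes\mathbb F^b\otimes\mathbb F^c$.

*Proof.* We show that $\mathbb F^2\otimes\mathbf e_j\otimes\mathbf e_k\subseteq Z$ for all $j\in[b]$ and $k\in[c]$.

- If $j=k\le2h$, this space lies in the $j$-th tangent space.
- If $j,k\le2h$ are distinct, the $j$-th tangent space contains $\mathbf a_j\otimes\mathbf e_j\otimes\mathbf e_k$, and the $k$-th contains $\mathbf a_k\otimes\mathbf e_j\otimes\mathbf e_k$.
- If $j,k>2h$, use the cell $(j-h,k-h)$.
- Suppose $j\le2h<k$, and let $j'\in[2h]$ satisfy $|j-j'|=h$. The cell $(\min\{j,j'\},k-h)$ supplies $\mathbb F^2\otimes(\mathbf e_j+\mathbf e_{j'})\otimes\mathbf e_k$. The tangent spaces supply $\mathbf a_j\otimes\mathbf e_j\otimes\mathbf e_k$ and $\mathbf a_{j'}\otimes\mathbf e_{j'}\otimes\mathbf e_k$. By subtraction, $Z$ also contains $\mathbf a_{j'}\otimes\mathbf e_j\otimes\mathbf e_k$.

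The case $k\le2h<j$ is symmetric. ∎

*Proof of Lemma 3.3.* Fix a color $\alpha$. Let $Z_\alpha$ be the sum of the following spaces:

- $(\mathbf e_\alpha\otimes\mathbb F^2)\otimes\mathbf y\otimes\mathbf z$, for every term $(\mathbf x,\mathbf y,\mathbf z)$ of the list;
- $\mathbf x\otimes\mathbb F^b\otimes\mathbf z$ and $\mathbf x\otimes\mathbf y\otimes\mathbb F^c$, for every term $(\mathbf x,\mathbf y,\mathbf z)$ of color $\alpha$.

The space $Z_\alpha$ lies in slab $\alpha$ and in the span of the tangent spaces. Its generators depend polynomially on the parameters. It therefore suffices to find one choice of parameters, which may depend on $\alpha$, for which $Z_\alpha$ is the whole slab.

Set $\theta_\alpha=1$, and set $\theta_\beta=0$ for $\beta\neq\alpha$. Each cell $(y,z)$ of another color now has last two factors $\mathbf w_y,\mathbf w_z$. At most $L$ cells have color $\alpha$, and we assign their pairs $\mathbf w_y,\mathbf w_z$ to spare terms. Thus $Z_\alpha$ contains $(\mathbf e_\alpha\otimes\mathbb F^2)\otimes\mathbf w_y\otimes\mathbf w_z$ for every $(y,z)\in\Omega$.

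Next choose $2h$ cells of color $\alpha$ and distinct scalars $\eta_1,\dots,\eta_{2h}$. If the $j$-th chosen cell is $(y,z)\in A_i\times B_i$, set
$$\lambda_{i,y}=\eta_j,\qquad\mathbf u_{i,y}=\mathbf e_j-\mathbf w_y,\qquad\mathbf v_{i,z}=\mathbf e_j-\mathbf w_z .$$
No parameter is assigned twice, because the minors are proper. The $j$-th term becomes $(\mathbf e_\alpha\otimes(1,\eta_j),\mathbf e_j,\mathbf e_j)$. By Lemma 3.4, $Z_\alpha$ is the whole slab. ∎

## 4 Existence of Balanced Cyclic Partitions

This section proves Lemma 2.5. We begin with the simpler case of a cube whose side $n$ is divisible by $6$.

Take $m=n/2$ and $h=n/3$, so that $\Omega(n,n,h)$ consists of three $h\times h$ squares. Divide the colors into three groups of size $n/6$. Fill each square with the addition table of $\mathbb Z_h$, labeled by a different pair of groups. Every color occupies exactly $2h$ cells, and the cost is $n$. Lemma 2.4 gives $R_{\max}(n,n,n)\le n^2/3+13n$.

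### 4.1 Special Case: One Rectangle

**Lemma 4.1.** Let $1\le s,t\le m$. An $s\times t$ rectangle can be colored as a proper cyclic minor with $k=m$ so that every color occupies $\lfloor st/m\rfloor$ or $\lceil st/m\rceil$ cells.

*Proof.* Number the rows, columns and colors from zero. Give the cell $(y,z)$ the color $\lfloor ym/s\rfloor+z \bmod m$. The relabelings are injective because $s,t\le m$.

Increasing $y$ by $s$ increases $\lfloor ym/s\rfloor$ by $m$. Hence the cells of color $\alpha$ correspond to the integers $y$ with $\alpha-t+1\le\lfloor ym/s\rfloor\le\alpha$. These are the integers in a half-open interval of length $st/m$. ∎

### 4.2 General Case: Proof of Lemma 2.5

Since $\Sigma\ge2b$, we have $2h\le c$, and so $h\le m$. Since $4m/\Sigma\le2$, we have $h>bc/\Sigma-3$. Therefore
$$c-2h<\frac{c(2m+c-b)}\Sigma+6\le\frac{2mc}{2m+2c}+6\le\frac{2m}3+6\le m .$$

The table $\Omega=\Omega(b,c,h)$ is the disjoint union of a $(b-h)\times(c-2h)$ rectangle and a $(b-2h)\times h$ rectangle. Each has at most $m$ columns and at most $2m$ rows. Splitting the rows gives at most four rectangles with both sides at most $m$. Color each of them by Lemma 4.1. The total cost is at most $4m$, and the number of cells of each color differs from $|\Omega|/m$ by less than $4$.

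Finally, $h\Sigma\le bc-4m<(h+1)\Sigma$ and $\Sigma\le6m$ imply
$$2h+4\le|\Omega|/m<2h+10 .$$
So every color occupies between $2h$ and $2h+14$ cells. ∎

### 4.3 Tight Example and a Limit of the Method

For every $n$ there is an $n\times n\times2$ tensor of rank $\lfloor3n/2\rfloor$ [12]. In this format the generic rank and $N/D$ both equal $n$. Thus $30a$ cannot be replaced by $o(a)$ in Theorem 1.1.

For cubes we do not know whether the gap between maximal and generic rank is linear. We can show that Lemma 2.1 cannot prove a smaller gap.

**Lemma 4.2.** Let $a\ge b\ge c$. If a frame of format $a\times b\times c$ has $r$ terms and sum $S$, then
$$r+R(S)\ge\min\Big\{bc,\ \frac{abc+a^2+b^2+c^2}{a+b+c}\Big\}.$$

*Proof.* Append a shortest decomposition of $-S$. This gives a frame $(\mathbf x_i,\mathbf y_i,\mathbf z_i)_{i\le\ell}$ with sum zero, where $\ell=r+R(S)$. Suppose $\ell<bc$.

If a nonzero linear form vanished on all $\mathbf x_i$, contracting the tangent spaces with it would show that the $\mathbf y_i\otimes\mathbf z_i$ span $\mathbb F^b\otimes\mathbb F^c$. This is impossible, so the $\mathbf x_i$ span $\mathbb F^a$. In the same way, the $\mathbf y_i$ and the $\mathbf z_i$ span their spaces.

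The differential of the sum is a surjective linear map from dimension $\ell(a+b+c)$ to dimension $abc$. Since the sum is zero, the kernel contains $(X\mathbf x_i,Y\mathbf y_i,Z\mathbf z_i)_i$ for all square matrices $X,Y,Z$. These vectors form a space of dimension $a^2+b^2+c^2$. ∎

For cubes with $n\ge2$ this bound is $n^2/3+n$, whereas $N/D=n^2/3+2n/9+O(1)$.

## 5 Tensors of Higher Order

This section proves Theorem 1.2. Theorem 1.1 covers $d=3$, so fix $d\ge4$ and put $e=d-1$.

**Intuition.** We split $\mathbb F^n$ into a *base* of constant dimension $s$ and $m=\Theta(n)$ *blocks* of constant dimension $t$. Each term uses the base and fewer than $d$ blocks. The frame property then reduces to conditions on at most $d$ blocks at a time. Section 5.1 shows that these conditions can be met with $N/D+O(n)$ terms in total.

As in Section 3, polynomial dependence on a few scalars makes the terms generic enough for each local condition. Here we use one scalar per block. Most of the sum then has rank $O(n)$. Section 5.2 cancels the remaining part by rescaling the terms.

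**Formal Setup.** We first choose $t$ to be a sufficiently large multiple of $d^d(2d)!$. We then take $s$ sufficiently large in terms of $d$ and $t$. Asymptotic statements in $s$ or $\sigma$ treat $d$ and $t$ as fixed.

Let $E(\sigma,k)=E_0\oplus E_1\oplus\dots\oplus E_k$, with base $E_0=\mathbb F^\sigma$ and blocks $E_x=\mathbb F^t$ for $x\in[k]$. Its standard basis vectors are *letters*, and tensor products of letters are *words*. We also regard a word as a term. A word is *full* if it contains a letter from each of the $k$ blocks.

Let $W^i(\sigma,k)$ be the span of the full words of length $i$. The *projected span* of a list of terms of order $i$ is the image of the sum of their tangent spaces under the coordinate projection to $W^i(\sigma,k)$. A term is *$x$-free* if none of its factors has a component in $E_x$. An *$(\alpha,\beta)$-family* consists of $\alpha$ unrestricted terms and, for each $x\in[k]$, $\beta$ terms that are $x$-free.

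Put $\Delta F(X)=F(X+t)-F(X)$. By inclusion–exclusion, $\dim W^i(\sigma,k)=(\Delta^kX^i)(\sigma)$. Let $D_i(X)=i(X-1)+1$ and $\nu=e/d$, and define the polynomials
$$q(X)=\frac{X^e-\nu^e}{D_d(X)}=\frac1d\sum_{i=0}^{e-1}\nu^iX^{e-1-i},\qquad g(X)=Xq(X).$$
Then $g(n)\le n^d/D_d(n)$ and
$$X^e=qD_e+g-q+\nu^e.\tag{5.1}$$

Let $\rho_k(\sigma)=\lceil\Delta^kq(\sigma)\rceil$. Since $d^eq$ has integer coefficients, the choice of $t$ ensures that no rounding occurs for $k\ge1$. We have $\rho_k=0$ for $k\ge e$, and
$$\rho_k(\sigma)\sim\frac1d\cdot\frac{(e-1)!}{(e-1-k)!}\,t^k\sigma^{e-1-k}\qquad(0\le k<e).\tag{5.2}$$

For a linear polynomial $\Lambda$ with slope $\ell$, the product rule for differences has two forms:
$$\begin{aligned}\Delta^k(\Lambda F)(\sigma)&=\Lambda(\sigma+kt)\,\Delta^kF(\sigma)+k\ell t\,\Delta^{k-1}F(\sigma)\\&=\Lambda(\sigma)\,\Delta^kF(\sigma)+k\ell t\,\Delta^{k-1}F(\sigma+t).\end{aligned}$$
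Applying the first form to (5.1) gives, for $k\ge1$,
$$\dim W^e(\sigma,k)\le\rho_k(\sigma)D_e(\sigma+kt)+ket\,\rho_{k-1}(\sigma)+\big(\Delta^kg(\sigma)-\rho_k(\sigma)\big).\tag{5.3}$$

We will place $j_h$ terms on each set of $h$ blocks, where
$$j_h=s\,\rho_h(s)+ht\,\rho_{h-1}(s+t)\qquad(1\le h\le d).\tag{5.4}$$
By the second form of the product rule, $j_h=\Delta^hg(s)$ for $h\ge2$, and $j_1\ge\Delta g(s)$. In particular $j_d=0$, and $j_h=\Theta(s^{d-1-h})$ for $h<d$. By the choice of $t$, $h!$ divides $j_h$.

### 5.1 Spanning the Full Words

The following known lemma is proved in Appendix A.

**Lemma 5.1 (Stationarity [2, 6]).** Let $U(z)\subseteq W$ be spanned by vectors that depend polynomially on a parameter vector $z$, and let $M\ge1$ be its generic dimension. Suppose that a group acts linearly on the parameters and acts linearly and irreducibly on $W$, with $U(\gamma z)=\gamma U(z)$. If $r\le\dim W/M-M$, then $U(z_1)+\dots+U(z_r)$ generically has dimension $rM$.

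We first apply it to terms of order $e$ without a base. Put $\mu=\frac{2}{2e+1}(e-1)!\,t^{e-1}$, and note that $\frac1d<\frac2{2e+1}<\frac1e$.

**Lemma 5.2.** For large $t$, the following hold in order $e$.

1. A generic $(0,\mu)$-family in $E(0,e)$ has a projected span of dimension $\mu e^2t$.
2. A generic $(\mu,0)$-family in $E(0,e-1)$ has a projected span of dimension $\mu D_e((e-1)t)$.

*Proof.* Let $k\in\{e,e-1\}$. The space $W=W^e(0,k)$ is the direct sum of the *cubes* $E_{\phi(1)}\otimes\dots\otimes E_{\phi(e)}$ over all surjections $\phi\colon[e]\to[k]$. Let a separate copy of $\mathrm{GL}_t$ act on each block in each position. The cubes are irreducible and pairwise non-isomorphic for this action. Permutations of the positions and of the blocks act transitively on the cubes. Hence $W$ is irreducible under the group generated by all these maps.

For Part 1, let $U$ be the projected span of a $(0,1)$-family. It is generated by the vectors obtained from the $x$-free term by replacing factor $l$ with a vector of $E_x$, for $x,l\in[e]$. So $\dim U\le e^2t$.

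To attain this value, give every factor of the $x$-free term the component $\mathbf e_x$ in each block other than $E_x$. The generators for $(x,l)$ appear in cube $\phi$ exactly when $\phi(l)=x$. There they span the coordinate line in direction $l$ whose other coordinates all equal $x$. As $e\ge3$, the $e$ lines in a cube are disjoint. Thus $M=e^2t$, and
$$\dim W/M-M=(e-1)!\,t^{e-1}/e-e^2t\ge\mu$$
for large $t$. Lemma 5.1 gives Part 1.

For Part 2, let $U$ be the projected span of one term. Consider the term whose factors have component $\mathbf e_1$ in every block, and vary its $l$-th factor by $\xi_{l,x}$ in block $x$. The projected variation vanishes exactly when $\xi_{l,x}=\gamma_{l,x}\mathbf e_1$ with $\sum_l\gamma_{l,\phi(l)}=0$ for all surjections $\phi$.

If the positions other than $l$ already cover all blocks, then $\phi(l)$ is arbitrary. Hence $\gamma_{l,x}$ does not depend on $x$, and the kernel has dimension $e-1$. So $M=D_e((e-1)t)\le e(e-1)t$. Since $\dim W=\binom e2(e-1)!\,t^e$, we get
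$$\dim W/M-M\ge(e-1)!\,t^{e-1}/2-e^2t\ge\mu$$
for large $t$. Lemma 5.1 applies again. ∎

**Lemma 5.3.** Let $1\le k\le e$ and let $\sigma$ be large. A generic $(\rho_k(\sigma),\rho_{k-1}(\sigma))$-family of order $e$ in $E(\sigma,k)$ has a projected span of dimension at least
$$\rho_k(\sigma)D_e(\sigma+kt)+ket\,\rho_{k-1}(\sigma).$$

*Proof.* We construct one such family. Cut the base into $\lfloor\sigma/t\rfloor$ auxiliary blocks of dimension $t$ and one remainder block. For every set $J$ of $e-1$ blocks, each original or auxiliary, take $\mu$ generic terms supported on $J$.

Fix a set of $\kappa<e$ original blocks. The number of terms for which these are exactly the original blocks in $J$ is $\mu\binom{\lfloor\sigma/t\rfloor}{e-1-\kappa}$. By (5.2) and $\frac2{2e+1}>\frac1d$, this is at least $\rho_\kappa(\sigma)$ for large $\sigma$. So we can select $\rho_k(\sigma)$ terms whose set $J$ contains all original blocks. For each $x$, we can also select $\rho_{k-1}(\sigma)$ terms whose set $J$ contains all original blocks except $x$.

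Split the tangent space of a term on $J$ into *pieces*. Variations inside $J$ form one piece, with label $J$. Variations into a block $y\notin J$ form a piece with label $J\cup\{y\}$. Keep the pieces whose labels contain all original blocks. Their dimensions total $D_e(\sigma+kt)$ for a term of the first kind and $et$ for a term of the second kind.

For a label $K$, let $\pi_K$ be the projection to the words that use exactly the blocks in $K$. All these words are full. By Lemma 5.2, $\pi_K$ is injective on the direct sum of the pieces labeled $K$. Here we use Part 2 if $|K|=e-1$ and Part 1 if $|K|=e$, padding the remainder block to dimension $t$ if it belongs to $K$. Moreover, $\pi_K$ annihilates every piece whose label does not contain $K$.

If there were a nontrivial linear relation among the projected pieces, applying $\pi_K$ for a maximal label $K$ occurring in it would give a contradiction. ∎

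**Lemma 5.4.** Let $2\le h\le d$ and let $s$ be large. The projected span of a generic $(j_h,j_{h-1})$-family of order $d$ in $E(s,h)$ is all of $W^d(s,h)$.

*Proof.* Specialize the first factors to letters according to (5.4).

- Among the unrestricted terms, use each base letter $\rho_h(s)$ times and each other letter $\rho_{h-1}(s+t)$ times.
- Among the $x$-free terms, use each base letter $\rho_{h-1}(s)$ times and each other permitted letter $\rho_{h-2}(s+t)$ times.

The remaining $e$ factors of a term form its *tail*. We keep all tails generic.

Fix a letter $p$. The full words beginning with $p$ span $p\otimes W^e(\sigma,k)$. Here $(\sigma,k)=(s,h)$ if $p$ is in the base. If $p\in E_x$, we merge $E_x$ into the base and take $(\sigma,k)=(s+t,h-1)$. We may assume $k\le e$, since otherwise the space is zero.

The tails of the terms beginning with $p$ form a $(\rho_k(\sigma),\rho_{k-1}(\sigma))$-family. Let $Z\subseteq W^e(\sigma,k)$ be their projected span. Call a tail *loose* if it belongs to an unrestricted term not beginning with $p$. When $p\in E_x$, call the tails of the $x$-free terms loose as well.

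The projected span of the whole family contains $p\otimes Z$. By varying first factors, it also contains $p$ tensored with the projected value of each loose tail. It suffices to show that $Z$ and these values span $W^e(\sigma,k)$ for one choice of tails, which may depend on $p$.

There are at least $\Delta^kg(\sigma)-\rho_k(\sigma)$ loose tails. For $p\in E_x$ this follows from $j_h+j_{h-1}\ge\Delta^{h-1}g(s+t)$. By Lemma 5.3 and (5.3), their number is at least the codimension of $Z$. If $p$ is in the base, we set the loose tails to full words that complete $Z$ to the whole space.

If $p\in E_x$, we need completing words that are $x$-free. They exist provided that $Z$ projects onto the span of the full words containing a letter of $E_x$. This span is $W^e(s,h)$. We verify the condition for one choice of the tails defining $Z$, so that it holds generically.

- If $h=d$, then $W^e(s,h)=0$.
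- If $h<e$, each word of $W^e(s,h)$ has a position whose deletion leaves a full word. Replace the letter in that position by a fixed base letter. This produces $O(s^{e-1-h})$ distinct words, whose tangent spaces contain all words of $W^e(s,h)$. We have $\rho_{h-1}(s+t)=\Theta(s^{e-h})$ unrestricted tails available, which is enough.
- If $h=e$, fix a block $x'\ne x$. In each word of $W^e(s,h)$, replace the letter from $E_{x'}$ by a fixed base letter. This produces $O(1)$ words, all $x'$-free. We have $\rho_{h-2}(s+t)=\Theta(s)$ $x'$-free tails available, which is again enough. ∎

### 5.2 Making the Sum Cheap

Put $J_h=j_h/h!$. A *pattern* $P$ specifies, for every $h\in[d-1]$ and $i\in[J_h]$, a term $P_{h,i}(\vartheta)$ of order $d$ in $E(s,h)$. Its factors are polynomial maps of $\vartheta\in\mathbb F^h$, of degree less than $d$ in each variable.

For $\mathbf x\in[m]^h$, let $\iota_{\mathbf x}\colon E(s,h)\to E(s,m)$ fix the base and send block $a$ identically to block $x_a$. We apply $\iota_{\mathbf x}$ to terms and tensors factor by factor. For $\theta\in\mathbb F^m$, write $\theta_{\mathbf x}=(\theta_{x_1},\dots,\theta_{x_h})$. The *expansion* of $P$ at $\theta$ is the list of terms
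$$\iota_{\mathbf x}P_{h,i}(\theta_{\mathbf x}),\qquad h\in[d-1],\quad i\in[J_h],\quad\mathbf x\in[m]^h\text{ with distinct entries}.$$

Call a full word of length $d$ *bad* if at least two of the blocks $E_1,\dots,E_h$ occur in it more than once. A bad word has at most $d-h-2$ base letters, so the number of bad words is $\beta_h=O(s^{d-h-2})$. Hence $J_h\ge(h+1)\beta_h$ for large $s$. Let $M_h(\vartheta)$ be the $\beta_h\times J_h$ matrix whose $i$-th column lists the coefficients of the bad words in the value of $P_{h,i}(\vartheta)$.

**Lemma 5.5.** For large $s$ there is a pattern with the following properties.

1. For $2\le m\le d$ and generic $\theta\in\mathbb F^m$, its expansion has projected span $W^d(s,m)$.
2. Each $M_h$ has a right inverse $N_h$ with polynomial entries. It also has a kernel vector $K_h$ whose entries are all nonzero polynomials.

*Proof.* We show that both properties hold for a generic pattern.

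For Part 1, fix $\theta$ with distinct entries. The tuples of lengths $m$ and $m-1$ give a $(j_m,j_{m-1})$-family. Distinct tuples give distinct arguments $\theta_{\mathbf x}$, so by interpolation every such family arises from some pattern. By Lemma 5.4, a generic pattern works at this $\theta$, and hence at generic $\theta$.

Part 2 is trivial if $\beta_h=0$. Otherwise choose $h+1$ disjoint groups of $\beta_h$ columns, with determinants $\delta_0,\dots,\delta_h$. Fix a point $\vartheta$ over the algebraic closure of $\mathbb F$. The values $\delta_a(\vartheta)$ are polynomials in disjoint sets of coefficients of $P$. They are nonzero polynomials, because the terms of a group can be set to the bad words themselves. Their common zero set therefore has codimension at least $h+1$ among all patterns.

As $\vartheta$ ranges over a space of dimension $h$, it follows that for a generic pattern the $\delta_a$ are nonzero polynomials in $\vartheta$ with no common zero. By the Nullstellensatz they generate the unit ideal of $\mathbb F[\vartheta]$. The corresponding combination of adjugate matrices is a polynomial right inverse.

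Every column lies outside some group, so it depends on the other columns over $\mathbb F(\vartheta)$. Hence some kernel vector over $\mathbb F(\vartheta)$ has no zero entry. Clearing its denominators gives $K_h$. ∎

*Proof of Theorem 1.2.* Fix $s_0$ so that the preceding lemmas hold for all $s\ge s_0$. We may assume that $n$ is large. Write $n=s+mt$ with $s_0\le s<s_0+t$, so that $\mathbb F^n=E(s,m)$. For each of these finitely many $s$, fix $P$, $N_h$ and $K_h$ from Lemma 5.5. From now on, "bounded" and $O(\cdot)$ refer to constants independent of $n$.

*The frame.* Take the expansion of $P$ at a generic $\theta\in\mathbb F^m$. For each of the $O(m)$ words that use at most one of the blocks $E_1,\dots,E_m$, add the term obtained by replacing its first letter by zero. The added term has value zero, and its tangent space contains the word.

We claim that the tangent spaces span every word, and we use induction on the number of blocks in the word. Let $I\subseteq[m]$ with $2\le|I|\le d$. Apply Lemma 5.5(1) to the blocks in $I$. It supplies each word using exactly these blocks, modulo words that use proper subsets of $I$. This proves the claim, so we have a frame. By Newton's interpolation formula, its number of terms is
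$$\sum_{h=1}^{d-1}\binom mhj_h+O(m)=g(n)+O(n)\le\frac{n^d}{D_d(n)}+O(n).$$

*Three kinds of sums.* It remains to rescale the terms by nonzero scalars so that their sum has rank $O(n)$. For a polynomial map $F\colon\mathbb F^h\to E(s,h)^{\otimes d}$ of bounded degree, call
$$[F]=\sum_{\mathbf x\in[m]^h}\iota_{\mathbf x}F(\theta_{\mathbf x})$$
a *sum of arity $h$*. Sums of arity zero have bounded rank. We use three further observations.

1. Restricting $[F]$ to tuples with distinct entries changes it by sums of smaller arity. This follows from inclusion–exclusion over coincidences among the entries.
2. If $F$ is a scalar polynomial times a word that is not full, then $[F]$ is a sum of arity $h-1$. To see this, sum over the index of a missing block.
3. If $F$ is a monomial times a full word that is not bad, then $[F]$ has rank at most $m$. Indeed, fix the index of the repeated block, if there is one. Every other index occurs in exactly one factor, so the remaining sum has rank at most one.

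Consequently, if $F$ has coefficient zero on every bad word, then $[F]$ is a tensor of rank $O(m)$ plus sums of smaller arity.

*The weights.* We process $h=d-1,d-2,\dots,1$. The invariant before step $h$ is that the rescaled terms of tuples longer than $h$ add up to a tensor of rank $O(m)$ plus sums of arity at most $h$. Collect the sums of arity $h$ into one sum $[F]$, and let $F_{\rm bad}$ be the vector of coefficients of the bad words in $F$. Put
$$\lambda=-N_hF_{\rm bad}+\gamma K_h ,$$
where $\gamma$ is a scalar.

Since $\theta$ is generic, no entry of $K_h(\theta_{\mathbf x})$ vanishes when $\mathbf x$ has distinct entries. We can therefore choose $\gamma$ so that no entry of $\lambda(\theta_{\mathbf x})$ vanishes for these tuples. Multiply the first factor of the term indexed by $(h,i,\mathbf x)$ by $\lambda_i(\theta_{\mathbf x})$.

Identify each $P_{h,i}$ with its value. The map $F+\sum_i\lambda_iP_{h,i}$ has bounded degree, and its coefficients on bad words are $F_{\rm bad}+M_h\lambda=0$. The three observations now give the invariant for $h-1$.

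After the last step, the frame has a sum of rank $O(n)$. Lemma 2.1 completes the proof. ∎

## 6 Conclusion and Future Work

We showed that the maximal rank exceeds the parameter count by at most a linear term, in all three-way formats and in cubical formats of fixed order. For three-way tensors the order of this term is optimal in the worst case over formats.

We have not determined the exact maximal rank of $n\times n\times n$ tensors. Is it within $o(n)$, or even $O(1)$, of the generic rank? By Lemma 4.2, a positive answer needs more than Lemma 2.1. We also leave Question 1 open for non-cubical formats of order at least four.

Only Lemma 2.1 uses more than the fact that $\mathbb F$ is infinite. Its proof applies to every field that is existentially closed in its field of Laurent series. These are the large fields of Pop [14], and they include $\mathbb Q_p$. Does Theorem 1.1 also hold over $\mathbb Q$, or over $\mathbb F_2$?

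## A Proofs of Lemmas 2.1, 2.2 and 5.1

*Proof of Lemma 2.1.* Let $\Phi$ map a list of $r$ terms to its sum. At the given frame, the differential of $\Phi$ is surjective. Fix a tensor $T$. It suffices to solve $\Phi(x)=S+\varepsilon T$ with $\varepsilon\ne0$, because then $T=\varepsilon^{-1}(\Phi(x)-S)$.

Over $\mathbb R$, the implicit function theorem gives a solution for small $\varepsilon$. Over an algebraically closed field, treat $\varepsilon$ as an indeterminate. Starting from the frame, surjectivity of the differential lets us solve for $x$ over $\mathbb F[[\varepsilon]]$ one coefficient at a time. Hence the polynomial system $\Phi(x)=S+yT$, $yz=1$ has a solution in an extension field of $\mathbb F$. By the Nullstellensatz it has a solution in $\mathbb F$. ∎

*Proof of Lemma 2.2.* Choose distinct scalars $\eta_1,\dots,\eta_{2k-1}$. Solve the Vandermonde system $\sum_s\eta_s^\ell X'_s=X_{\ell\bmod k}$, $0\le\ell\le2k-2$, for vectors $X'_s$. The tensor then equals
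$$\sum_{s=1}^{2k-1}X'_s\otimes\Big(\sum_{i=0}^{k-1}\eta_s^iY_i\Big)\otimes\Big(\sum_{j=0}^{k-1}\eta_s^jZ_j\Big).\qquad∎$$

*Proof of Lemma 5.1.* Write $U_i=U(z_i)$, and let $a_k$ be the generic dimension of $U_0\cap(U_1+\dots+U_k)$. The sequence $(a_k)$ is nondecreasing and bounded by $M$.

Suppose $0<a_k=a_{k+1}$. Then, generically,
$$U_0\cap(U_1+\dots+U_k)=U_0\cap(U_1+\dots+U_{k+1})=U_0\cap(U_2+\dots+U_{k+1}).$$
After $k$ such exchanges, we see that this nonzero space lies in $U_{k+1}+\dots+U_{2k}$. Fixing suitable $z_0,\dots,z_k$ gives a nonzero vector that generically lies in a sum of $k$ of the spaces. The vectors with this property form an invariant subspace, which must be $W$. Applying the property to a basis shows that a generic sum of $k$ of the spaces equals $W$. In particular $a_k=M$.

Thus, once $a_k$ is positive, it increases strictly until it reaches $M$. At that point a generic sum of $k$ of the spaces is $W$. If $U_1+\dots+U_r$ generically had dimension less than $rM$, then $a_{r-1}\ge1$, and so $a_{r+M-2}=M$. This gives $\dim W\le(r+M-2)M$, contrary to the hypothesis. ∎
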